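\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}

\title{A Short Proof of Hill's Worst-Case Guarantee\\ for Indivisible Bads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible bads are divided among agents with additive disutilities,
Hill's share is the largest MinMaxShare compatible with a given relative
disutility of the worst bad. Li, Moulin, Sun and Zhou [ACM Trans.\ Econ.\
Comput., 2024] computed this share and proved that its monotone cover can be
guaranteed to all agents at once. Taking their formula as given, Li, Li and Liu
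[arXiv, 2026] showed that the share itself can be guaranteed. Both guarantees
were proved by a recursion that recomputes every share whenever an agent
leaves. We give short, self-contained proofs of all three results, using a
moving knife whose thresholds never change. The guarantee of the monotone cover
follows by adding up one inequality per bundle. One more inequality, for the
first two bundles, gives both the formula for Hill's share and its feasibility
for three or more agents. Two agents are handled by an explicit cut. The bounds
are tight for every number of bads.
\end{abstract}

\section{Introduction}

Suppose that $n$ agents with equal rights must share $m$ indivisible bads. Each
agent has an additive disutility function, scaled so that the total is $1$. A
\emph{guarantee} promises each agent a bound on her disutility. The bound may
not depend on the preferences of the others, and at every profile some
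allocation must keep all $n$ promises.

The equal share $1/n$ is not a guarantee, since a single bad may exceed it. The
MinMaxShare, which is the version for bads of Budish's MaxMinShare
\cite{Budish}, takes indivisibility into account. However, it is NP-hard to
compute and is not a guarantee either \cite{ARSW,FST}.

Hill \cite{Hill}, working with goods, let the promise depend on just one feature
of the valuation, the value $\alpha$ of its largest object. Markakis and Psomas
\cite{MP} allowed each agent her own $\alpha$ and gave a polynomial-time
algorithm. Gourv\`es, Monnot and Tlilane \cite{GMT} showed that more can be
promised when $\alpha$ is the exact maximum rather than an upper bound. Li,
Moulin, Sun and Zhou \cite{LMSZ} developed the corresponding theory for bads.
The purpose of this paper is to simplify its proofs.

\subsection{The Problem and the Results}

\emph{Hill's share} is the worst MinMaxShare among disutility functions whose
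worst bad has disutility exactly $\alpha$. It is not monotone in $\alpha$.
Replacing ``exactly'' by ``at most'' gives its monotone cover $V_n(\alpha)$. We
reprove the following three results. (Statement numbers in \cite{LMSZ} refer to
the arXiv version.)

The main result of \cite{LMSZ}, Theorem~2 there, says that $V_n$ is a tight
guarantee that can be met in polynomial time. It is proved by induction on $n$:
one agent is served, and the disutilities of the others are renormalised. This
requires tracking the linear pieces of $V_n$ under renormalisation, proving that
$C\mapsto(1-C)V_{n-1}(\alpha/(1-C))$ is monotone, and checking an identity
between $V_{n-1}$ and $V_n$.

Theorem~1 of \cite{LMSZ} is the formula for Hill's share, and is also the source
of their formula for $V_n$. Its proof uses exchange arguments on a
lexicographically optimal partition. It has nine subcases for unrestricted $m$,
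followed by a second case analysis for bounded $m$.

Finally, Li, Li and Liu \cite{LLL} proved that Hill's share for unrestricted $m$
is itself a guarantee, which answers a question of \cite{LMSZ}. They assume the
formula and keep the recursion. They justify the recursive step by two
``tail-domination'' lemmas, and serve the last two agents by a subset-sum
dynamic program with $O(m^3)$ operations.

Our observation is that the recursion is unnecessary. We fix each agent's
threshold at the start and run a moving knife once through the bads. Only the
last agent can then exceed her threshold, and it suffices to add up her
disutilities for the bundles that the others took. This proves the main result
of \cite{LMSZ} (Theorem~\ref{thm:guarantee} below) without induction,
renormalisation or cases on $\alpha$. The complete proof consists of
Lemmas~\ref{lem:order} and~\ref{lem:knife} and
Section~\ref{sec:guarantee-proof}, and it does not use the formula for Hill's
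share.

For $n\ge3$, a sharper estimate of the first two bundles lets the same summation
prove that formula and the theorem of \cite{LLL} together
(Theorem~\ref{thm:share}). For $n=2$ we write down a suitable partition
directly. As a byproduct, the theorem of \cite{LLL} extends to the smaller share
that takes $m$ into account, and all our allocations are found with
$O(nm\log m)$ arithmetic operations.

\subsection{Further Related Literature}

Several ingredients of the proofs are known. The moving knife goes back to
Dubins and Spanier \cite{DS}, and its discrete form is used in
\cite{MP,LMSZ,LLL}. The reduction to ordered instances is due to Bouveret and
Lema\^{\i}tre \cite{BL}; see \cite{BK,HL} for bads. Huang and Lu \cite{HL}
allocate ordered bads with fixed personal thresholds, by a version of the
bin-packing rule First Fit Decreasing. Our algorithm is the corresponding
version of Next Fit Decreasing \cite{BC}. One step for two agents is Graham's
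list scheduling \cite{Graham}.

The estimate in our Lemma~\ref{lem:knife} is of a kind familiar in bin packing
\cite{JDUGG}, and for the first bundle it appears in the proof of
\cite[Lemma~4]{LMSZ}. The extremal examples and the use of divide-and-choose for
two agents also come from \cite{LMSZ}. The share is written as a maximum of
linear terms in \cite{LLL}, whose tail-domination proof splits at the same
threshold as our Claim~\ref{clm:two}. What we add is the summation under fixed
thresholds, the two-bundle inequality of Claim~\ref{clm:two}, and the explicit
cut of Claim~\ref{clm:cut}. No outside result is assumed below.

\section{Preliminaries}\label{sec:pre}

There are $n\ge2$ agents and a set $M=\{1,\dots,m\}$ of objects. A disutility
function $v$ is nonnegative and additive, with $v(M)=1$. An allocation
$(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles. The
MinMaxShare $\MMS_n(v)$ is the minimum of $\max_j v(A_j)$ over all allocations.

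For $0<\alpha\le1$ and $m\ge\lceil1/\alpha\rceil$, let $\cV(\alpha;m)$ be the set
of disutility functions on $M$ with $\max_e v(e)=\alpha$, and let
$\cU(\alpha;m)$ be the set of those with $\max_e v(e)\le\alpha$. (For $\alpha=0$
or for smaller $m$, both sets are empty.) Hill's share is
\[
\Delta_n^{\oplus}(\alpha;m)=\max_{v\in\cV(\alpha;m)}\MMS_n(v),
\qquad
\Delta_n^{\oplus}(\alpha)=\max_m\Delta_n^{\oplus}(\alpha;m).
\]
Given $n$ and $\alpha$, we always write $r$ for the unique positive integer with
\begin{equation}\label{eq:r}
(r-1)n+1\le\frac1\alpha<rn+1 .
\end{equation}
In the notation of \cite{LMSZ}, $r=k+1$.

An instance is \emph{ordered} if $v_i(1)\ge\dots\ge v_i(m)$ for every agent $i$.
The following standard lemma lets us assume this.

\begin{lemma}[\cite{BL,BK,HL}]\label{lem:order}
Let $w_i(1)\ge\dots\ge w_i(m)$ be the numbers $v_i(e)$, $e\in M$, in sorted
order. Every allocation for $(w_i)$ can be turned into an allocation for $(v_i)$
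in which no agent's disutility is larger.
\end{lemma}

\begin{proof}
For $t=m,m-1,\dots,1$, let the agent $i$ who holds $t$ in the ordered instance
take a remaining object of least $v_i$-disutility. At that moment $t$ objects
remain, and at most $t-1$ objects $e$ have $v_i(e)>w_i(t)$. So her choice has
disutility at most $w_i(t)$.
\end{proof}

Both theorems use Algorithm~\ref{alg:knife}. By construction, every agent other
than the last stays within her threshold.

\begin{algorithm}[H]
\caption{Moving knife with fixed thresholds}\label{alg:knife}
\begin{algorithmic}[1]
\REQUIRE An ordered instance and thresholds $T_i\ge v_i(1)$ for $i=1,\dots,n$.
\FOR{$j=1,\dots,n-1$}
\STATE Each remaining agent $i$ marks the longest prefix of the remaining
objects whose disutility to her is at most $T_i$.
\STATE An agent with the longest marked prefix takes that prefix, $B_j$, and
leaves.
\ENDFOR
\STATE The last agent takes the set $B_n$ of remaining objects.
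\end{algorithmic}
\end{algorithm}

While objects remain, $B_j$ is nonempty and round $j$ takes $O(n|B_j|)$
operations. Including the sorting and picking in Lemma~\ref{lem:order}, the
total is $O(nm\log m)$.

\begin{lemma}\label{lem:knife}
Let the last agent have disutility $v\in\cU(\alpha;m)$ and threshold
$T\ge r\alpha$, and suppose that $v(B_n)>T$. For $j<n$, let $y_j$ be her
disutility for the first object left after round $j$. Then $m>rn$, and for every
$j<n$,
\[
v(B_j)+y_j>T,\qquad |B_j|\ge r,\qquad v(B_j)>\frac{r}{r+1}\,T .
\]
\end{lemma}

\begin{proof}
Each $y_j$ is defined because $B_n\neq\emptyset$. The last agent's prefix in
round $j$ was no longer than $B_j$, which gives the first inequality. A set of
disutility more than $T\ge r\alpha$ has at least $r+1$ objects. Hence
$|B_j|\ge r$ for $j<n$ and $|B_n|\ge r+1$, so $m>rn$. Finally, every object of
$B_j$ has disutility at least $y_j$. Thus $v(B_j)\ge ry_j>r\,(T-v(B_j))$, which
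is the third inequality.
\end{proof}

\section{The Exact Value of Hill's Share}\label{sec:share}

\subsection{Main Result}

Let $H_n(\alpha;m)$ be the largest of those of the following terms that apply:
\begin{align}
& r\alpha && \text{always}, \tag{a}\label{eq:a}\\
& \frac{r+1}{rn}\,(1-\alpha) && \text{if } m>rn, \tag{b}\label{eq:b}\\
& \alpha+\frac25\,(1-\alpha) && \text{if } n=r=2 \text{ and } m\ge6.
\tag{c}\label{eq:c}
\end{align}

\begin{theorem}\label{thm:share}
For all $n\ge2$, $0<\alpha\le1$ and $m\ge\lceil1/\alpha\rceil$, we have
$\Delta_n^{\oplus}(\alpha;m)=H_n(\alpha;m)$. Moreover, for any
$v_i\in\cV(\alpha_i;m)$, $i=1,\dots,n$, there is an allocation with
\[
v_i(A_i)\le H_n(\alpha_i;m)\quad\text{for all } i,
\]
and it can be found with $O(nm\log m)$ operations.
\end{theorem}

\begin{remark}
The first assertion is \cite[Theorem~1]{LMSZ}. Indeed, \eqref{eq:b} is at least
\eqref{eq:a} exactly when $\alpha\le\frac{r+1}{nr^2+r+1}$, and this point
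separates the intervals $D(n,k)$ and $I(n,k)$ of that theorem. For $n=r=2$ the
point is $\frac3{11}$, while \eqref{eq:c} meets \eqref{eq:b} at $\frac7{27}$ and
\eqref{eq:a} at $\frac27$. These are the breakpoints of its exceptional case.
The second assertion implies the guarantee of \cite{LLL}, because
$\Delta_n^{\oplus}(\alpha;m)\le\Delta_n^{\oplus}(\alpha)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:share}}

We first construct the allocation. Applied to $n$ identical agents, it shows
that $\Delta_n^{\oplus}(\alpha;m)\le H_n(\alpha;m)$. Three examples then give the
reverse inequality.

\medskip
\noindent\textbf{Case 1: $n\ge3$}
\medskip

By Lemma~\ref{lem:order} we may assume that the instance is ordered. Run
Algorithm~\ref{alg:knife} with $T_i=H_n(\alpha_i;m)$. Let $v,\alpha,r,T$ be those
of the last agent, and suppose that $v(B_n)>T$. Put $u=T/(r+1)$.
Lemma~\ref{lem:knife} gives $v(B_j)>ru$ for all $j<n$. It also gives $m>rn$, so
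\eqref{eq:b} applies and $rnu\ge1-\alpha$.

The lemma accounts for $2r$ units of size $u$ in the first two bundles. We show
that one of these units can be replaced by $\alpha$.

\begin{claim}\label{clm:two}
The sum $S=v(B_1)+v(B_2)$ satisfies $S>\alpha+(2r-1)u$.
\end{claim}

\begin{proof}
The bundle $B_1$ has at least $r$ objects and begins with one of disutility
$\alpha$, so
\[
v(B_1)\ge\alpha+(r-1)y_1 .
\]
If $y_1\ge u$, adding $v(B_2)>ru$ proves the claim.

If $y_1<u$, then $(r+1)u=T<v(B_2)+y_2<(|B_2|+1)u$, so $|B_2|\ge r+1$. The first
object of $B_2$ has disutility $y_1$, and therefore $v(B_2)\ge y_1+ry_2$. Since
$y_j>T-v(B_j)$ for $j=1,2$, we obtain
\[
S\ge\alpha+r(y_1+y_2)>\alpha+r(2T-S).
\]
As $T\ge r\alpha$, this gives $(r+1)S>\alpha+2rT\ge(r+1)\alpha+(2r-1)T$. Now
divide by $r+1$.
\end{proof}

Adding up all $n$ bundles yields the contradiction
\[
1=\sum_{j=1}^n v(B_j)>\alpha+(2r-1)u+(n-3)ru+(r+1)u=\alpha+rnu\ge1 .
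\]

\medskip
\noindent\textbf{Case 2: $n=2$}
\medskip

Here a prefix is not always enough. For the disutilities
$\frac1{12}(3,2,2,2,2,1)$, every cut into a prefix and a suffix has a side of
disutility at least $\frac7{12}>\frac9{16}=H_2(\frac14;6)$. We use the following
cut instead.

\begin{claim}\label{clm:cut}
For every $v\in\cV(\alpha;m)$, the set $M$ can be split, with $O(m\log m)$
operations, into two bundles of disutility at most $T=H_2(\alpha;m)$ each.
\end{claim}

\begin{proof}
Number the objects so that $\alpha=v(1)\ge\dots\ge v(m)$. If $m\le2r$, take two
bundles of at most $r$ objects each. Otherwise \eqref{eq:b} applies, so
\begin{equation}\label{eq:T}
T\ge r\alpha\qquad\text{and}\qquad T\ge\frac{r+1}{2r}\,(1-\alpha).
\end{equation}
If $r=1$, take $\{1\}$ and its complement. Now let $r\ge2$.

Suppose first that $v(e)\le2T-1$ for all objects $e\ge2r+2$. Start with the
bundles $\{1,\dots,r\}$ and $\{r+1,\dots,2r+1\}$. The first has disutility at
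most $r\alpha\le T$. The second consists of the $r+1$ smallest of the $2r$
objects $2,\dots,2r+1$, so its disutility is at most
$\frac{r+1}{2r}(1-\alpha)\le T$. Add the other objects one at a time, each to the
currently lighter bundle. The bundle that receives $e$ then has disutility at
most $\frac{1-v(e)}2+v(e)\le T$.

Otherwise $m\ge2r+2$ and $v(2r+2)>2T-1$. Take $P=\{1\}\cup\{r+3,\dots,2r+2\}$ and
its complement. By \eqref{eq:T},
\[
v(P)>\alpha+r(2T-1)\ge\alpha+(r+1)(1-\alpha)-r=1-r\alpha\ge1-T,
\]
so the complement has disutility less than $T$. Apart from object $1$, the set
$P$ consists of the $r$ smallest of the $2r+1$ objects $2,\dots,2r+2$. Hence
\[
v(P)\le\alpha+\frac{r}{2r+1}\,(1-\alpha).
\]
For $r=2$ the right-hand side is \eqref{eq:c}, which applies because $m\ge6$. For
$r\ge3$, \eqref{eq:T} bounds it by
\[
\left(\frac1r+\frac{2r^2}{(r+1)(2r+1)}\right)T
=\left(1-\frac{r^2-2r-1}{r(r+1)(2r+1)}\right)T\le T. \qedhere
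\]
\end{proof}

Let agent $1$ cut as in Claim~\ref{clm:cut}, and let agent $2$ choose. Agent $1$
is within her bound whichever bundle is left. Agent $2$ has disutility at most
$\frac12$, and $\frac12\le H_2(\alpha_2;m)$ by Claim~\ref{clm:cut} applied to
$v_2$.

\medskip
\noindent\textbf{The lower bound}
\medskip

We match the three terms by members of $\cV(\alpha;m)$, each padded to $m$
objects with objects of disutility $0$.

For \eqref{eq:a}, take $\lfloor1/\alpha\rfloor$ objects of disutility $\alpha$,
and one object for the remainder if it is positive. By \eqref{eq:r},
$\lfloor1/\alpha\rfloor>(r-1)n$, so in every allocation some bundle has $r$
objects of disutility $\alpha$.

For \eqref{eq:b}, take one object of disutility $\alpha$ and $rn$ objects of
disutility $\beta=\frac{1-\alpha}{rn}$. By \eqref{eq:r}, $\beta<\alpha$. Some
bundle has $r+1$ of these objects, and so has disutility at least $(r+1)\beta$.

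For \eqref{eq:c}, take one object of disutility $\alpha$ and five of disutility
$\beta=\frac{1-\alpha}5<\alpha$. The term $\alpha+2\beta$ matters only if it
exceeds \eqref{eq:a}, so we may assume $2\beta>\alpha$. Either the large object
shares a bundle with at least two of the five, or the other bundle has at least
four of them. So the MinMaxShare is at least
$\min\{\alpha+2\beta,4\beta\}=\alpha+2\beta$. This proves
Theorem~\ref{thm:share}. \qed

\section{Hill's Guarantee}\label{sec:guarantee}

\subsection{Main Result}

We turn to the main result of \cite{LMSZ}, in which $\alpha$ is only an upper
bound on the worst bad. This section is independent of
Section~\ref{sec:share}. With $r$ as in \eqref{eq:r}, put
\[
V_n(\alpha)=\max\left\{r\alpha,\ \frac{r+1}{rn+1}\right\},
\qquad
V_n(\alpha;m)=
\begin{cases}
r\alpha & \text{if } m\le rn,\\
V_n(\alpha) & \text{if } m>rn.
\end{cases}
\]
The function $V_n(\alpha)$ is that of \cite{LMSZ}, where its two pieces are
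listed separately.

\begin{theorem}\label{thm:guarantee}
Let $n\ge2$. For any $0<\alpha_i\le1$ and $v_i\in\cU(\alpha_i;m)$,
$i=1,\dots,n$, there is an allocation with
\[
v_i(A_i)\le V_n(\alpha_i;m)\le V_n(\alpha_i)\quad\text{for all } i,
\]
and it can be found with $O(nm\log m)$ operations. The bound is tight: for all
$0<\alpha\le1$ and $m\ge\lceil1/\alpha\rceil$ there is $v\in\cU(\alpha;m)$ such
that, if all agents have disutility $v$, every allocation gives some agent
disutility at least $V_n(\alpha;m)$. For $m>rn$ this is $V_n(\alpha)$.
\end{theorem}

\begin{remark}
Applied to identical agents, the theorem shows that $V_n(\alpha;m)$ is the
largest MinMaxShare on $\cU(\alpha;m)$. This set is the union of the sets
$\cV(\beta;m)$ with $1/m\le\beta\le\alpha$. Hence
\[
V_n(\alpha;m)=\max_{1/m\le\beta\le\alpha}\Delta_n^{\oplus}(\beta;m)
\qquad\text{and}\qquad
V_n(\alpha)=\max_{0<\beta\le\alpha}\Delta_n^{\oplus}(\beta).
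\]
Thus $V_n$ is identified as the monotone cover of Hill's share without computing
that share.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:guarantee}}\label{sec:guarantee-proof}

By Lemma~\ref{lem:order} we may assume that the instance is ordered. Run
Algorithm~\ref{alg:knife} with $T_i=V_n(\alpha_i;m)$. Let $v,\alpha,r,T$ be those
of the last agent, and suppose that $v(B_n)>T$. By Lemma~\ref{lem:knife} we have
$m>rn$, so $T\ge\frac{r+1}{rn+1}$. The same lemma now gives the contradiction
\[
1=\sum_{j=1}^n v(B_j)>(n-1)\,\frac{r}{r+1}\,T+T=\frac{rn+1}{r+1}\,T\ge1 .
\]

For tightness we use two examples, padded with objects of disutility $0$. First
take $\lfloor1/\alpha\rfloor>(r-1)n$ objects of disutility $\alpha$, and one
object for the remainder if it is positive. Then some bundle has disutility at
least $r\alpha$. If $m>rn$, we may instead take $rn+1$ objects of disutility
$\frac1{rn+1}<\alpha$. Then some bundle has disutility at least
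$\frac{r+1}{rn+1}$. \qed

\section{Conclusion}

With thresholds fixed in advance, Hill's guarantee for bads reduces to a count
made by the last agent. If she were left with too much, each earlier bundle
would exceed a fraction $\frac r{r+1}$ of her threshold, and the bundles would
add up to more than $1$. Knowing her worst bad exactly improves this count over
the first two bundles, which gives Hill's share itself for $n\ge3$. With two
agents only one bundle precedes the last, and this is the one case in which the
formula has a third term. We have not considered goods. It would be interesting
to know whether fixed thresholds also help with the exact share for goods, which
is left open in \cite{LMSZ,LLL}.

\begin{thebibliography}{99}

\bibitem{ARSW}
H.~Aziz, G.~Rauchecker, G.~Schryen and T.~Walsh.
Algorithms for max-min share fair allocation of indivisible chores.
In \emph{AAAI}, 2017.

\bibitem{BC}
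B.~S. Baker and E.~G. Coffman, Jr.
A tight asymptotic bound for next-fit-decreasing bin-packing.
\emph{SIAM J. Algebraic Discrete Methods}, 2(2):147--152, 1981.

\bibitem{BK}
S.~Barman and S.~K. Krishnamurthy.
Approximation algorithms for maximin fair division.
\emph{ACM Trans. Econ. Comput.}, 8(1), 2020.

\bibitem{BL}
S.~Bouveret and M.~Lema\^{\i}tre.
Characterizing conflicts in fair division of indivisible goods using a scale of
criteria.
\emph{Auton. Agents Multi-Agent Syst.}, 30(2):259--290, 2016.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes.
\emph{J. Political Econ.}, 119(6):1061--1103, 2011.

\bibitem{DS}
L.~E. Dubins and E.~H. Spanier.
How to cut a cake fairly.
\emph{Amer. Math. Monthly}, 68(1):1--17, 1961.

\bibitem{FST}
U.~Feige, A.~Sapir and L.~Tauber.
A tight negative example for MMS fair allocations.
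In \emph{WINE}, 2021.

\bibitem{GMT}
L.~Gourv\`es, J.~Monnot and L.~Tlilane.
Worst case compromises in matroids with applications to the allocation of
indivisible goods.
\emph{Theoret. Comput. Sci.}, 589:121--140, 2015.

\bibitem{Graham}
R.~L. Graham.
Bounds on multiprocessing timing anomalies.
\emph{SIAM J. Appl. Math.}, 17(2):416--429, 1969.

\bibitem{Hill}
T.~P. Hill.
Partitioning general probability measures.
\emph{Ann. Probab.}, 15(2):804--813, 1987.

\bibitem{HL}
X.~Huang and P.~Lu.
An algorithmic framework for approximating maximin share allocation of chores.
In \emph{EC}, 2021. arXiv:1907.04505.

\bibitem{JDUGG}
D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey and R.~L. Graham.
Worst-case performance bounds for simple one-dimensional packing algorithms.
\emph{SIAM J. Comput.}, 3(4):299--325, 1974.

\bibitem{LLL}
B.~Li, H.~Li and C.~Liu.
Exact Hill shares are simultaneous guarantees.
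arXiv:2609.35801, 2026.

\bibitem{LMSZ}
B.~Li, H.~Moulin, A.~Sun and Y.~Zhou.
On Hill's worst-case guarantee for indivisible bads.
\emph{ACM Trans. Econ. Comput.}, 12(4):14:1--14:27, 2024. arXiv:2302.00323.

\bibitem{MP}
E.~Markakis and C.-A. Psomas.
On worst-case allocations in the presence of indivisible goods.
In \emph{WINE}, 2011.

\end{thebibliography}

\end{document}
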